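\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{quest}{Question}[section]
\numberwithin{equation}{section}

\newcommand{\I}{\sqrt{-1}}
\newcommand{\ddb}{\sqrt{-1}\partial\bar\partial}
\newcommand{\uchi}{\underline{\chi}}
\newcommand{\cF}{\mathcal F}
\newcommand{\BB}{\mathbb B}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\DeclareMathOperator{\arccot}{arccot}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[The dHYM equation at and below the critical phase]{Deformed Hermitian--Yang--Mills Equation on Compact Hermitian Manifolds at and below the Critical Phase}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(X,\omega)$ be a compact Hermitian manifold of dimension $n$. Given a $C$-subsolution, we prove a priori estimates for the equation $\sum_i\arctan\lambda_i=h(x)$ when $h\geq(n-2)\frac\pi2-\epsilon_1$, where $\epsilon_1>0$ depends on the data. We deduce necessary and sufficient conditions for solvability when $h\geq(n-2)\frac\pi2$. For each constant phase $\theta$ with $|\theta|<(n-2)\frac\pi2$, we construct a compact K\"ahler example which has a $C$-subsolution and a singular solution, but no smooth solution.
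\end{abstract}
\maketitle

\section{Introduction}

Throughout, $(X,\omega)$ is a compact connected Hermitian manifold of dimension $n\geq2$. For a smooth real $(1,1)$-form $\chi_0$ we write $[\chi_0]=\{\chi_0+\ddb u:u\in C^\infty(X,\RR)\}$. This is the Bott--Chern class of $\chi_0$ if $\chi_0$ is closed, but we assume closedness only where we say so. The deformed Hermitian--Yang--Mills (dHYM) equation with phase $h\in C^\infty(X,\RR)$ is
\begin{equation}\label{eq:main}
\Theta_\omega(\chi)\coloneqq\sum_{i=1}^n\arctan\lambda_i=h(x),\qquad\chi\in[\chi_0],
\end{equation}
where $\lambda_1\geq\dots\geq\lambda_n$ are the eigenvalues of $\omega^{-1}\chi$. For constant $h$ it originates in the work of Mari\~no--Minasian--Moore--Strominger \cite{MMMS} and Leung--Yau--Zaslow \cite{LYZ}, and it is also called the LYZ equation. Its analysis on K\"ahler manifolds began with Jacob--Yau \cite{JY}. The \emph{critical phase} is
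\[
\theta_c\coloneqq(n-2)\frac\pi2.
\]

A form $\uchi$, with eigenvalues $\mu_1\geq\dots\geq\mu_n$, is a \emph{$C$-subsolution} for $h$ if for some $\delta\in(0,1)$
\begin{equation}\label{eq:sub}
\sum_{i\neq j}\arctan\mu_i\geq h-\frac\pi2+\delta\quad\text{on }X,\qquad j=1,\dots,n.
\end{equation}
We call $\delta$ a \emph{margin}. This is the form given by Collins--Jacob--Yau \cite{CJY} to the notion of Sz\'ekelyhidi \cite{Sz} and Guan \cite{Gu}. Every solution of \eqref{eq:main} is a $C$-subsolution, and \eqref{eq:sub} forces $h\leq n\frac\pi2-\delta$.

Assuming a $C$-subsolution and $h\geq\theta_c+\epsilon_0$ with $\epsilon_0>0$, a priori estimates were obtained by Collins--Jacob--Yau \cite{CJY} for K\"ahler metrics and by Lin \cite{Lin} for Hermitian metrics. See \cite{HZZ,HZ} for almost Hermitian manifolds. These estimates depend on $\epsilon_0$, which provides a lower bound for $\lambda_n$. More recently, Fu--Yau--Zhang \cite{FYZ} solved the equation when $\omega$ is K\"ahler, $\chi_0$ is closed and $h$ is the constant $\theta_c$. In the K\"ahler setting there are also numerical criteria for solvability; see \cite{Ch,CLT} for supercritical phase and \cite{FLZZ} for critical phase. This leaves the following question.

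\begin{quest}
On a general compact Hermitian manifold, for which phase functions does a $C$-subsolution give a priori estimates for \eqref{eq:main}?
\end{quest}

Our main result says that the positive number $\epsilon_0$ in \cite[Theorem 1.1]{Lin} can be replaced by zero, and even by a small negative number.

\begin{theorem}[A priori estimates]\label{T:est}
Given $\delta\in(0,1)$ and $N>0$, there is $\epsilon_1=\epsilon_1(X,\omega,\delta,N)>0$ with the following property. Let $\uchi$ be a $C$-subsolution for $h$ with margin $\delta$, and suppose that $\|\uchi\|_{C^2}+\|h\|_{C^2}\leq N$ and
\[
h\geq(n-2)\frac\pi2-\epsilon_1.
\]
If $u$ is smooth, $\sup_Xu=0$ and $\Theta_\omega(\uchi+\ddb u)=h$, then for every $\alpha\in(0,1)$
\[
\|u\|_{C^{3,\alpha}}\leq C(X,\omega,\delta,N,\alpha).
\]
\end{theorem}

The substance of the theorem is the case $h\geq\theta_c$, where $h$ may equal $\theta_c$ on an arbitrary closed set. The number $\epsilon_1$ then comes from a compactness argument and is not explicit. To our knowledge, the estimate for a nonconstant phase reaching $\theta_c$ is new on K\"ahler manifolds as well, and the estimate for $h\equiv\theta_c$ is new on general Hermitian manifolds.

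The first consequence answers \cite[Question 1.1]{Lin}, in the larger range $h\geq\theta_c$ and with no condition on $\omega$. Put
\[
\sigma(h)\coloneqq\inf_{\chi\in[\chi_0]}\max_X\big(\Theta_\omega(\chi)-h\big).
\]
This is the analogue of the sup-slope of Guo--Song \cite{GS1}, who suggested that their theory should extend to the supercritical dHYM equation. Since $\sigma(h+c)=\sigma(h)-c$, the condition $\sigma(h)=0$ fixes the additive constant in $h$.

\begin{theorem}[Existence theorem]\label{T:exist}
Let $h\geq(n-2)\frac\pi2$ be smooth. Equation \eqref{eq:main} has a smooth solution if and only if $\sigma(h)=0$ and $[\chi_0]$ contains a $C$-subsolution for $h$. The solution is unique.
\end{theorem}

For the metrics considered in \cite[Theorem 1.2]{Lin}, an integral replaces $\sigma$.

\begin{theorem}[Existence theorem for constant phase]\label{T:const}
Suppose that $\partial\bar\partial\omega=0=\partial\bar\partial(\omega^2)$, that $\chi_0$ is closed, and that $\theta\in[(n-2)\frac\pi2,n\frac\pi2)$. There is $\chi\in[\chi_0]$ with $\Theta_\omega(\chi)=\theta$ if and only if
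\begin{equation}\label{eq:int}
\Im\Big(e^{-\I\theta}\int_X(\omega+\I\chi_0)^n\Big)=0
\end{equation}
and $[\chi_0]$ contains a $C$-subsolution for $\theta$. The solution is unique.
\end{theorem}

Compared with \cite[Theorem 1.2]{Lin}, the critical phase is included and the hypothesis $\Theta_\omega(\uchi)>\theta_c$ is dropped. For K\"ahler $\omega$, Theorem \ref{T:const} is due to Lin \cite{Lin2} (see also Sun \cite{Sun}) if $\theta>\theta_c$, and to Fu--Yau--Zhang \cite{FYZ} if $\theta=\theta_c$. Our proof does not use these results.

Our last theorem shows that the range of phases cannot be enlarged independently of the data. Note that a solution of phase $\theta$ satisfies the two-sided condition
\begin{equation}\label{eq:two}
\Big|\sum_{i\neq j}\arctan\mu_i-\theta\Big|<\frac\pi2,\qquad j=1,\dots,n.
\end{equation}
For $\theta\geq\theta_c$ this is the $C$-subsolution condition, and for $\theta<\theta_c$ it is stronger.

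\begin{theorem}[Failure at subcritical phase]\label{T:ex}
Let $n\geq3$ and $|\theta|<(n-2)\frac\pi2$. There are a compact K\"ahler manifold $(X,\omega)$ of dimension $n$ and a closed real $(1,1)$-form $\uchi$, satisfying \eqref{eq:two} and $e^{-\I\theta}\int_X(\omega+\I\uchi)^n\in\RR_{>0}$, with the following properties.
\begin{itemize}
\item[(i)] There are smooth functions $u_s$ such that, as $s\downarrow0$, we have $\Theta_\omega(\uchi+\ddb u_s)\to\theta$ in $C^\infty(X)$ and $\sup_X|\partial\bar\partial u_s|\to\infty$.
\item[(ii)] The equation $\Theta_\omega(\uchi+\ddb u)=\theta$ has a viscosity solution which lies in $C^{1,1/3}(X)$ and in no $C^{1,\alpha}(X)$ with $\alpha>\frac13$.
\item[(iii)] No smooth form in $[\uchi]$ has constant phase.
\end{itemize}
\end{theorem}

Thus, for $n\geq3$, the number $\epsilon_1$ cannot depend on $n$ alone. Moreover, by Theorems \ref{T:const} and \ref{T:ex} and the symmetry $\chi\mapsto-\chi$, the necessary conditions \eqref{eq:int} and \eqref{eq:two} are sufficient on all compact K\"ahler manifolds exactly when $|\theta|\geq\theta_c$. Part (ii) answers the question in \cite[Section 1]{FYZ} of whether singular solutions exist below the critical phase. Local singular solutions of the special Lagrangian equation were found by Nadirashvili--Vl\u adu\c t \cite{NV}, Wang--Yuan \cite{WY1} and Mooney--Savin \cite{MS}. Our example uses Calabi symmetry, following Jacob--Sheu \cite{JS} and Jacob \cite{Ja}, who identified vertical tangents of a plane curve as an obstruction to solvability. We arrange for a vertical tangent at an interior inflection point, which \eqref{eq:two} does not detect.

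Let us describe the proof of Theorem \ref{T:est} when $\varphi\coloneqq h-\theta_c\geq0$. Near the zeros of $\varphi$, the trace $\cF=\sum_i(1+\lambda_i^2)^{-1}$ of the linearized operator has no positive lower bound, so it cannot absorb the derivatives of $h$. As Bhattacharya--Mooney--Shankar \cite{BMS} and Lu \cite{Lu} do for the real equation, we exploit the inequality $|\nabla\varphi|^2\leq C\varphi$. We show that a $C$-subsolution controls $\cF+\varphi$, and this leads to a second order estimate of Hou--Ma--Wu type \cite{HMW}.

The gradient estimates in \cite{CJY,FYZ} rest on Liouville theorems, in the manner of Dinew--Ko\l odziej \cite{DK}. We instead combine the second order estimate with a modulus of continuity, as Chu--Liu \cite{CL} did for Hessian equations. For concave operators on cones, such a modulus follows from the stability estimates of Cheng--Xu and Guo--Song; see \cite[Section 2]{GS2}. These do not apply here: $\Theta_\omega$ is not concave, and its concave substitute $-1/(\Theta_\omega-\theta_c)$ is infinite at the critical phase. We keep their device of taking a convex combination with the subsolution, and combine it with doubling of variables \cite{CIL}. The main point is that doubling produces a small gain in the phase, which compensates for the variation of $\varphi$ near its zeros.

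Section \ref{S:2} collects the pointwise lemmas. Section \ref{S:3} proves the estimates for $h\geq\theta_c$. Section \ref{S:4} completes the proof of Theorem \ref{T:est} and proves the existence theorems. Section \ref{S:5} contains the example.

\section{Preliminaries}\label{S:2}

\subsection{Basic Formulas for the Phase Operator}

For a Hermitian matrix $A$ with eigenvalues $\lambda_1\geq\dots\geq\lambda_n$, let $|A|$ be the operator norm and put
\[
G(A)\coloneqq\sum_i\arctan\lambda_i-\theta_c=\pi-\sum_i\arccot\lambda_i,\qquad f_i\coloneqq\frac1{1+\lambda_i^2},\qquad\cF\coloneqq\sum_if_i.
\]
Here $\arccot$ takes values in $(0,\pi)$. The function $G$ is smooth, increasing and less than $\pi$. At $A=\operatorname{diag}(\lambda_1,\dots,\lambda_n)$, the standard formulas for symmetric functions of eigenvalues read
\begin{equation}\label{eq:DG}
DG(A)H=\sum_if_iH_{ii},\qquad D^2G(A)(H,H')=-\sum_{i,j}(\lambda_i+\lambda_j)f_if_jH_{ij}H'_{ji}.
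\end{equation}
In the next lemma, (i) and the convexity of the superlevel sets are due to Yuan \cite{Yu} and Wang--Yuan \cite{WY2}. The convexity of $1/G$ is a variant of the concavity properties found by Takahashi \cite{Ta} and Chen \cite{Ch}.

\begin{lemma}\label{L:alg}
Suppose that $G(A)=\varphi\geq0$.
\begin{itemize}
\item[(i)] $\lambda_{n-1}\geq|\lambda_n|$. Hence $\Tr A\geq0$, $|A|=\lambda_1$, and $\lambda_i+\lambda_j\geq0$ for $i\neq j$.
\item[(ii)] If $\xi\in\CC^n$ and $b\geq0$ satisfy $|\sum_i\xi_i|^2\leq b\varphi$, then $\sum_i\lambda_i|\xi_i|^2\geq-b$.
\end{itemize}
Furthermore,
\begin{itemize}
\item[(iii)] the sets $\{G>0\}$ and $\{G\geq c\}$, $c\geq0$, are convex, and $1/G$ is convex on $\{G>0\}$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) follows from $\arccot\lambda_{n-1}+\arccot\lambda_n\leq\pi$. For (ii) we may assume $\lambda_n<0$, so that $\lambda_i>0$ for $i<n$. Then
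\[
\arctan\frac1{|\lambda_n|}=\varphi+\sum_{i<n}\arctan\frac1{\lambda_i},\qquad\text{hence}\qquad\frac1{|\lambda_n|}\geq\varphi+\sum_{i<n}\frac1{\lambda_i},
\]
because $\tan$ is superadditive on $[0,\frac\pi2)$. The Cauchy--Schwarz inequality now gives (ii):
\[
|\xi_n|^2\leq\Big(\sqrt{b\varphi}+\sum_{i<n}|\xi_i|\Big)^2\leq\frac1{|\lambda_n|}\Big(b+\sum_{i<n}\lambda_i|\xi_i|^2\Big).
\]

For (iii), at a diagonal matrix with $G>0$ we have
\[
G^2D^2(1/G)(H,H)=\sum_{i,j}(\lambda_i+\lambda_j)f_if_j|H_{ij}|^2+\frac2G\Big(\sum_if_iH_{ii}\Big)^2\geq0,
\]
by (i) and by (ii) with $\xi_i=f_iH_{ii}$. So on a segment contained in $\{G>0\}$, the minimum of $G$ is attained at an endpoint. The pairs of points joined by such a segment therefore form a closed subset of $\{G>0\}^2$, which is also open and nonempty. The set $\{G>0\}$ is connected, since each of its points is joined by an increasing segment to every large multiple of $I$. Hence it is convex, and so is $\{G\geq c\}$ for $c>0$. Finally, $\{G\geq0\}$ is the closure of $\{G>0\}$.
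\end{proof}

\subsection{\texorpdfstring{$C$}{C}-Subsolutions}

Fix
\[
\tau\coloneqq\frac\delta{4n},\qquad R\coloneqq N+1+\cot\frac\delta4.
\]
Part (ii) below refines the inequality of Guan \cite{Gu} and Sz\'ekelyhidi \cite{Sz}, and its critical version in \cite{FYZ}, by the term $\tau\varphi$. Part (iii) is a finite difference version of it.

\begin{lemma}\label{L:sub}
Let $h=\theta_c+\varphi$ be a number with $\varphi\geq0$. Let $B$ be a Hermitian matrix with $|B|\leq N$ whose eigenvalues satisfy \eqref{eq:sub}, and let $G(A)=\varphi$. Let $P\geq0$ be Hermitian with $|P|\geq R$.
\begin{itemize}
\item[(i)] $G(B-\tau I+P)\geq\varphi+\frac\delta2$.
\item[(ii)] If $A=\operatorname{diag}(\lambda_1,\dots,\lambda_n)$, then $\sum_if_i(B_{ii}-\lambda_i)\geq\tau(\cF+\varphi)-Rf_1$.
\item[(iii)] If $G(A')>0$, $0<t<1$ and $A\geq(1-t)A'+t(B-\tau I+P)$, then $\varphi\geq(1+\tau t)G(A')$.
\end{itemize}
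\end{lemma}

\begin{proof}
Let $\tilde B=B-\tau I+P$. Its $i$-th eigenvalue is at least $\mu_i-\tau$, and its largest one is at least $\cot\frac\delta4$. Thus $G(\tilde B)\geq\varphi+\delta-(n-1)\tau-\frac\delta4$, which proves (i). Since $G(\tilde B)<\pi$ and $\tau\leq\frac\delta{2\pi}$, it follows that
\begin{equation}\label{eq:ratio}
\varphi\leq(1-\tau)G(\tilde B).
\end{equation}

For (ii) take $P=\operatorname{diag}(R,0,\dots,0)$. The claim becomes $DG(A)(\tilde B-A)\geq\tau\varphi$. If $\varphi=0$, this holds because $\{G\geq0\}$ is convex. If $\varphi>0$, the convexity of $1/G$ and \eqref{eq:ratio} give
\[
DG(A)(\tilde B-A)\geq\varphi^2\Big(\frac1\varphi-\frac1{G(\tilde B)}\Big)\geq\tau\varphi.
\]

In (iii), Lemma \ref{L:alg}(iii) and monotonicity show that $\varphi>0$ and
\[
\frac1\varphi\leq\frac{1-t}{G(A')}+\frac t{G(\tilde B)}\leq\frac{1-t}{G(A')}+\frac{t(1-\tau)}\varphi.
\]
Hence $\varphi\geq\frac{1-t+\tau t}{1-t}G(A')\geq(1+\tau t)G(A')$.
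\end{proof}

\subsection{Contact Sets}

We need the following standard form of the Alexandroff--Bakelman--Pucci estimate. Let $\BB$ be the open unit ball of $\CC^n$.

\begin{lemma}\label{L:abp}
Let $V$ be semiconcave near $\overline\BB$, with $V\geq V(0)+\eta$ on $\partial\BB$ for some $\eta>0$. Let $\Sigma$ be the set of points at which $V-\ell$ attains its minimum over $\overline\BB$ for some real linear function $\ell$ with $|D\ell|\leq\frac\eta2$. Then $\Sigma\subset\BB$ and $V\leq V(0)+\frac\eta2$ on $\Sigma$. If at each $x\in\Sigma$ some smooth function $v$ with $(v_{i\bar j}(x))\leq MI$ touches $V$ from above, then $|\Sigma|\geq c_n(\eta/M)^{2n}$.
\end{lemma}

\begin{proof}
The first two claims follow from $V(x)-\ell(x)\leq V(0)$. At the points of the compact set $\Sigma$, the function $V$ lies above a supporting plane and below a tangent paraboloid of fixed opening. So $V$ is differentiable there and $DV|_\Sigma$ is Lipschitz. Its image is the closed ball of radius $\frac\eta2$. At almost every $x\in\Sigma$, $V$ is twice differentiable and $0\leq D^2V\leq D^2v$. Since $\Tr D^2v\leq4nM$, we get $\det D^2V\leq(2M)^{2n}$, and the area formula concludes the proof.
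\end{proof}

\section{A Priori Estimates}\label{S:3}

In this section we prove the main case of Theorem \ref{T:est}.

\begin{theorem}\label{T:crit}
The estimate of Theorem \ref{T:est} holds when $h\geq\theta_c$.
\end{theorem}

We bound in turn $|u|$, the modulus of continuity of $u$, and the ratio $\sup|\partial\bar\partial u|/(1+\sup|\nabla u|^2)$. The last two bounds together control the gradient, and Evans--Krylov theory gives the rest.

Write $\chi=\uchi+\ddb u$ and $\varphi=h-\theta_c\geq0$. A constant is \emph{uniform} if it depends only on $X,\omega,\delta,N$, and $C,c$ denote positive uniform constants. Every point is the center of a holomorphic chart onto $3\BB$ in which $\omega$, $\omega^{-1}$ and their derivatives are uniformly bounded, and we use only such charts. Let $d$ be the Riemannian distance. Taylor's formula along geodesics and $\varphi\geq0$ give
\begin{equation}\label{eq:gl}
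|\nabla h|^2=|\nabla\varphi|^2\leq C\varphi.
\end{equation}
Thus $\sqrt\varphi$ is uniformly Lipschitz, and
\begin{equation}\label{eq:gl2}
\varphi(x)\leq(1+s)\varphi(y)+\frac Cs\,d(x,y)^2\qquad\text{for }x,y\in X,\ 0<s\leq1.
\end{equation}

\subsection{\texorpdfstring{$C^0$}{C0} Estimate}

The first bound below is the argument of B\l ocki \cite{Bl} and Sz\'ekelyhidi \cite{Sz}. We include it to show that no gap between $h$ and $\theta_c$ is needed.

\begin{lemma}\label{L:c0}
We have $\sup_X|u|\leq C$. Moreover, in each chart and for $0<r\leq\frac12$,
\begin{equation}\label{eq:L1}
\int_\BB\Big(\sup_{|y-x|\leq r}u(y)-u(x)\Big)dx\leq Cr.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{L:alg}(i), $\Delta u\coloneqq\omega^{i\bar j}u_{i\bar j}\geq-C$. As $\sup_Xu=0$, the weak Harnack inequality \cite[Theorem 9.22]{GT}, applied along chains of balls, gives $\int_X|u|^p\omega^n\leq C$ for some uniform $p>0$.

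Take a chart centered at a minimum point of $u$ and a uniform $\eta>0$ with $\eta\ddb|z|^2\leq\tau\omega$. Apply Lemma \ref{L:abp} to $V=u+\eta|z|^2$. On $\Sigma$ we have $P\coloneqq\ddb V\geq0$ and $\chi\geq\uchi-\tau\omega+P$, so $P\leq R\omega$ by Lemma \ref{L:sub}(i). Thus $|\Sigma|\geq c$. Since $u\leq\inf_Xu+\frac\eta2$ on $\Sigma$, the $L^p$ bound gives $\inf_Xu\geq-C$.

Next, $v=u-\inf_Xu$ satisfies $\Delta(v^2)\geq2|\nabla u|^2-C$. Also $\int_X\Delta(v^2)\,\omega^n=n\int_Xv^2\ddb(\omega^{n-1})\leq C$. Hence $\|\nabla u\|_{L^2}\leq C$. The local maximum principle \cite[Theorem 9.20]{GT}, applied to $u-u(x)$, gives
\[
\sup_{|y-x|\leq r}u(y)-u(x)\leq\frac C{r^{2n}}\int_{|\zeta|\leq2r}|u(x+\zeta)-u(x)|\,d\zeta+Cr^2.
\]
The integral of the right side over $x\in\BB$ is at most $Cr\|\nabla u\|_{L^1}+Cr^2$.
\end{proof}

\subsection{Modulus of Continuity}

\begin{prop}\label{P:mod}
There is a uniform $t_0>0$ such that, for $0<t\leq t_0$ and $x,y\in X$,
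\[
|u(x)-u(y)|\leq Ct+e^{C/t^2}d(x,y)^2.
\]
In particular, $|u(x)-u(y)|\leq C|\log d(x,y)|^{-1/2}$ when $0<d(x,y)\leq\frac12$.
\end{prop}

\begin{proof}
Let $\eta=c_1t^2$. We first fix $t_0\leq\frac14$ and a constant $b\in(0,1)$, and only afterwards $c_1\in(0,1]$. The constants $C$ in Steps 1--3 do not depend on $b$ or $c_1$.

\medskip\noindent\emph{Step 1: choice of a scale.} For $\epsilon>0$ put
\[
W_\epsilon(x,y)\coloneqq u(x)-(1-t)u(y)+\frac{d(x,y)^2}\epsilon,\qquad m(\epsilon)\coloneqq\min_{X\times X}W_\epsilon.
\]
The function $m$ is nonincreasing and $|m|\leq C$. Therefore one of the numbers $\epsilon=2^{-k}t^{4n+2}$ with $1\leq k\leq C/\eta$ satisfies $m(\epsilon)-m(2\epsilon)\leq\eta$. Fix this $\epsilon$. Since $W_\epsilon-W_{2\epsilon}=d^2/(2\epsilon)$,
\begin{equation}\label{eq:near}
W_\epsilon(x,y)\leq m(\epsilon)+\eta\quad\Longrightarrow\quad d(x,y)^2\leq4\eta\epsilon.
\end{equation}

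Let $(x_0,y_0)$ minimize $W_\epsilon$. In a chart centered at $x_0$ define
\[
\Psi(x,y)\coloneqq W_\epsilon(x,y)+\eta|x|^2,\qquad V(x)\coloneqq\min_{y\in X}\Psi(x,y).
\]
Any minimizing $y$ satisfies $d(x,y)^2\leq C\epsilon$. So, for $t_0$ small and $x$ near $\overline\BB$, the point $y$ lies in the chart and $d^2$ is smooth near $(x,y)$. In particular $V$ is semiconcave. We have $V(0)=m(\epsilon)$ and $V\geq m(\epsilon)+\eta$ on $\partial\BB$. Let $\Sigma$ be the set in Lemma \ref{L:abp}.

Fix $x\in\Sigma$, choose $y$ with $V(x)=\Psi(x,y)$, and write $d=d(x,y)$. Then $W_\epsilon(x,y)\leq m(\epsilon)+\frac\eta2$, so \eqref{eq:near} applies. After subtracting a linear function of the first variable, $\Psi$ has a local minimum at $(x,y)$. Hence its complex Hessian there is nonnegative.

\medskip\noindent\emph{Step 2: a matrix inequality.} Let $E(z)$ be a smooth matrix function on the chart, with uniform bounds, whose columns form an $\omega$-unitary frame. Let $\zeta^*A\zeta$ and $\zeta^*B\zeta$ be the Hermitian forms that represent $\chi$ and $\uchi$ at $x$ in this frame. Define $A'$ and $B'$ in the same way at $y$. Thus
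\[
G(A)=\varphi(x),\qquad G(A')=\varphi(y),\qquad|B-B'|\leq Cd.
\]
Let $\lambda\geq0$ be the largest eigenvalue of $A'$, and let $\Pi$ be the orthogonal projection onto a corresponding eigenline. The Hessian of $\Psi$ in the second variable gives $(1-t)(A'-B')\leq C\epsilon^{-1}I$, so $\lambda\leq C/\epsilon$. Put
\[
s\coloneqq bt\epsilon\lambda,\qquad\text{so that}\qquad0\leq s\leq Cbt\leq1
\]
for small $b$. Consider the complex affine map
\[
\iota(\zeta)\coloneqq\big(x+E(x)\zeta,\ y+E(y)(I+s\Pi)\zeta\big),
\]
and let $P\geq0$ be the complex Hessian of $\Psi\circ\iota$ at $\zeta=0$.

By Taylor's formula, near the diagonal $d(z,z')^2=\sum a_{\alpha\beta}(z,z')q^\alpha q^\beta$, where the $q^\alpha$ are the real components of $q=z-z'$ and the $a_{\alpha\beta}$ are smooth with uniform bounds. The map $q\circ\iota$ is affine. Its value at $0$ has length at most $Cd$, and its derivative in a direction $\zeta$ has length at most $C(d|\zeta|+s|\Pi\zeta|)$. So the second derivatives of $d^2\circ\iota$ at $0$ in the directions $\zeta$ and $\I\zeta$ are at most $C(d^2|\zeta|^2+s^2|\Pi\zeta|^2)$. Using $d^2\leq4\eta\epsilon$, we obtain
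\begin{equation}\label{eq:P}
P\leq A-B-(1-t)(I+s\Pi)(A'-B')(I+s\Pi)+\frac{Cs^2}\epsilon\Pi+C\eta I.
\end{equation}
We have
\[
(I+s\Pi)A'(I+s\Pi)=A'+(2s+s^2)\lambda\Pi,\qquad|(I+s\Pi)B'(I+s\Pi)-B|\leq C(s+d).
\]
Moreover $(1-t)(2s+s^2)\geq\frac32s$, and $Cs^2/\epsilon=Cbt\,s\lambda\leq\frac12s\lambda$ for small $b$. Therefore \eqref{eq:P} implies
\[
A\geq(1-t)A'+s\lambda\Pi+tB+P-C(bt+d+\eta)I.
\]
Set
\[
A''\coloneqq A'+bt\epsilon(1+\lambda^2)\Pi.
\]
Then $(1-t)A''\leq(1-t)A'+s\lambda\Pi+btI$. Also $d+\eta\leq3t^2$. We can thus fix uniform $b$ and $t_0$ so small that the total error is at most $\tau tI$, that is,
\begin{equation}\label{eq:comb}
A\geq(1-t)A''+t\Big(B-\tau I+\frac Pt\Big).
\end{equation}

\medskip\noindent\emph{Step 3: the bound $|P|<Rt$.} In passing from $A'$ to $A''$, one eigenvalue moves from $\lambda$ to $\lambda+bt\epsilon(1+\lambda^2)\leq2\lambda+1$, and the others do not move. On $[\lambda,2\lambda+1]$ the derivative of $\arctan$ is at least $\frac1{8(1+\lambda^2)}$. This gives the gain in phase
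\[
G(A'')\geq\varphi(y)+\frac{bt\epsilon}8>0.
\]
If $|P|\geq Rt$, then \eqref{eq:comb} and Lemma \ref{L:sub}(iii) yield
\[
\varphi(x)\geq(1+\tau t)\varphi(y)+\frac{bt\epsilon}8.
\]
On the other hand, \eqref{eq:gl2} and \eqref{eq:near} yield
\[
\varphi(x)\leq(1+\tau t)\varphi(y)+\frac{C\eta\epsilon}t=(1+\tau t)\varphi(y)+Cc_1t\epsilon.
\]
We fix $c_1$ so small that these two inequalities are incompatible. Then $|P|<Rt$.

\medskip\noindent\emph{Step 4: conclusion.} Regarded as a function of $z=x+E(x)\zeta$, the function $\Psi\circ\iota$ touches $V$ from above at $x$, and its complex Hessian there is at most $CtI$. Since $x\in\Sigma$ was arbitrary, Lemma \ref{L:abp} gives $|\Sigma|\geq c(\eta/t)^{2n}\geq ct^{2n}$.

For each $x\in\Sigma$ the associated point $y$ satisfies $|y-x|\leq r\coloneqq Ct^{2n+1}$, and we may assume $r\leq\frac12$. By \eqref{eq:L1}, there is $x\in\Sigma$ with $u(y)-u(x)\leq Cr/|\Sigma|\leq Ct$. For this pair,
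\[
m(\epsilon)\geq W_\epsilon(x,y)-\eta\geq u(x)-u(y)+tu(y)-\eta\geq-Ct.
\]
Thus $u(y)-u(x)\leq Ct+d(x,y)^2/\epsilon$ for all $x,y\in X$, and $1/\epsilon\leq e^{C/t^2}$ by Step 1. For the last assertion, when $d(x,y)$ is small choose $t$ with $e^{C/t^2}=1/d(x,y)$, and otherwise use Lemma \ref{L:c0}.
\end{proof}

\subsection{\texorpdfstring{$C^2$}{C2} Estimate}

Let $\nabla$ be the Chern connection, $|\nabla u|^2=\omega^{p\bar q}u_pu_{\bar q}$, and $K\coloneqq1+\sup_X|\nabla u|^2$.

\begin{prop}\label{P:c2}
We have $\sup_X|\partial\bar\partial u|\leq CK$.
\end{prop}

\begin{proof}
By Lemma \ref{L:alg}(i), it suffices to bound $\lambda_1$. On the set where $\lambda_1>0$ we use a test function of the type introduced in \cite{HMW},
\[
U\coloneqq\log\lambda_1+\Phi(|\nabla u|^2)+\psi,\qquad\Phi(s)\coloneqq-\frac13\log\Big(1-\frac s{2K}\Big),\qquad\psi\coloneqq e^{-\Lambda u}\geq1.
\]
The uniform constant $\Lambda$ is chosen in Step 3, and until then the constants $C$ do not depend on it. Note that $\frac1{6K}\leq\Phi'\leq\frac1{3K}$ and $\Phi''=3(\Phi')^2$. Since $\Phi$ and $\psi$ are bounded, it is enough to prove $\lambda_1\leq CK$ at a maximum point $x_0$ of $U$. We may assume that $\lambda_1(x_0)\geq1$.

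Choose coordinates with $\omega_{i\bar j}=\delta_{ij}$ and $\chi_{i\bar j}=\lambda_i\delta_{ij}$ at $x_0$, and let $L=\sum_if_i\partial_i\partial_{\bar i}$ at $x_0$. As in \cite{Sz}, we perturb $\lambda_1$ to make it smooth. Extend the first basis vector by parallel transport along rays from $x_0$, and let $Q$ be the orthogonal projection onto its orthogonal complement. At $x_0$ the first covariant derivatives of $Q$ vanish and the second ones are uniformly bounded. The largest eigenvalue $\tilde\lambda_1$ of $\omega^{-1}\chi-Q$ is simple near $x_0$, and $\tilde\lambda_1\leq\lambda_1$ with equality at $x_0$. Replacing $\lambda_1$ by $\tilde\lambda_1$ in $U$ gives a smooth function $\tilde U$ with a local maximum at $x_0$. All computations below take place at $x_0$. Put
\[
a_i\coloneqq\partial_i\log\tilde\lambda_1=\frac{\nabla_i\chi_{1\bar1}}{\lambda_1},\qquad p_i\coloneqq\Phi'\,\partial_i|\nabla u|^2,\qquad q_i\coloneqq\partial_i\psi,
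\]
so that
\begin{equation}\label{eq:critpt}
a_i+p_i+q_i=0.
\end{equation}

\medskip\noindent\emph{Step 1: the eigenvalue term.} Since $\lambda_1-\lambda_k+1\leq3\lambda_1$, the second variation formula for a simple eigenvalue gives
\begin{equation}\label{eq:eig}
\partial_i\partial_{\bar i}\tilde\lambda_1\geq\nabla_{\bar i}\nabla_i\chi_{1\bar1}+\frac1{3\lambda_1}\sum_{k>1}|\nabla_i\chi_{1\bar k}|^2-C.
\end{equation}
Let $T^k_{li}=\Gamma^k_{li}-\Gamma^k_{il}$ be the torsion. As $\partial\chi=\partial\uchi$, we have the tensor identity
\begin{equation}\label{eq:com3}
\nabla_l\chi_{i\bar j}-\nabla_i\chi_{l\bar j}=\partial_l\uchi_{i\bar j}-\partial_i\uchi_{l\bar j}-\sum_kT^k_{li}\chi_{k\bar j}.
\end{equation}
Its right side is $O(1+|\lambda_j|)$ at $x_0$. Commuting a $(1,0)$ derivative with a $(0,1)$ derivative produces only curvature terms. So, differentiating \eqref{eq:com3} and its conjugate,
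\begin{align*}
\nabla_{\bar i}\nabla_i\chi_{1\bar1}&=\nabla_1\nabla_{\bar i}\chi_{i\bar1}-\sum_kT^k_{i1}\nabla_{\bar i}\chi_{k\bar1}+O(\lambda_1)\\
&=\nabla_{\bar1}\nabla_1\chi_{i\bar i}-\sum_k\overline{T^k_{i1}}\,\nabla_1\chi_{i\bar k}-\sum_kT^k_{i1}\nabla_{\bar i}\chi_{k\bar1}+O(\lambda_1)\\
&=\nabla_{\bar1}\nabla_1\chi_{i\bar i}-2\Re\sum_k\overline{T^k_{i1}}\,\nabla_i\chi_{1\bar k}+O(\lambda_1).
\end{align*}
The terms with $k>1$ are absorbed by the squares in \eqref{eq:eig}, at the cost of $C\lambda_1$. Hence
\begin{equation}\label{eq:Ll}
L\tilde\lambda_1\geq\sum_if_i\nabla_{\bar1}\nabla_1\chi_{i\bar i}-C\lambda_1\sum_if_i|a_i|-C\lambda_1\cF.
\end{equation}

By \eqref{eq:DG}, differentiating the equation gives
\begin{equation}\label{eq:diff}
\sum_if_i\nabla_k\chi_{i\bar i}=h_k,\qquad\sum_if_i\nabla_{\bar1}\nabla_1\chi_{i\bar i}=h_{1\bar1}+\sum_{i,j}(\lambda_i+\lambda_j)f_if_j|\nabla_1\chi_{i\bar j}|^2.
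\end{equation}
The numbers $\xi_i=f_i\nabla_1\chi_{i\bar i}$ satisfy $|\sum_i\xi_i|^2=|h_1|^2\leq C\varphi$ by \eqref{eq:gl}. So, by Lemma \ref{L:alg}(ii), the terms with $i=j$ in the last sum add up to at least $-C$. The terms with $i\neq j$ are nonnegative, and we keep only those with $j=1$. Define
\[
\gamma_1\coloneqq0,\qquad\gamma_i\coloneqq\frac{\lambda_1(\lambda_1+\lambda_i)}{1+\lambda_1^2}\in[0,2]\quad(i>1).
\]
By \eqref{eq:com3}, $\nabla_1\chi_{i\bar1}=\lambda_1(a_i+O(1))$. Thus, for $i>1$,
\[
(\lambda_i+\lambda_1)f_if_1|\nabla_1\chi_{i\bar1}|^2\geq\lambda_1f_i\big(\gamma_i|a_i|^2-C|a_i|\big).
\]
Inserting these bounds in \eqref{eq:Ll}, we find
\begin{equation}\label{eq:A}
L\log\tilde\lambda_1\geq-\sum_i(1-\gamma_i)f_i|a_i|^2-C\sum_if_i|a_i|-C\cF-\frac C{\lambda_1}.
\end{equation}

\medskip\noindent\emph{Step 2: the gradient term.} Discarding some squares and commuting derivatives,
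\[
L|\nabla u|^2\geq\sum_if_i|u_{i\bar i}|^2+2\Re\sum_{i,k}f_i(\nabla_iu_{k\bar i})u_{\bar k}-CK\cF.
\]
Here $|u_{i\bar i}|^2\geq\frac34\lambda_i^2-C$, and $\nabla_iu_{k\bar i}=\nabla_k\chi_{i\bar i}+O(1+|\lambda_i|)$ by \eqref{eq:com3}. With \eqref{eq:diff} and \eqref{eq:gl} we get
\begin{align*}
L|\nabla u|^2&\geq\frac34\sum_if_i\lambda_i^2-C\sqrt K\sum_if_i|\lambda_i|-C\sqrt{K\varphi}-CK\cF\\
&\geq\frac12\sum_if_i\lambda_i^2-\frac18-CK(\cF+\varphi).
\end{align*}
Since $f_1\lambda_1^2\geq\frac12$, it follows that
\begin{equation}\label{eq:B}
L\big(\Phi(|\nabla u|^2)\big)\geq\frac1{48K}-C(\cF+\varphi)+3\sum_if_i|p_i|^2.
\end{equation}

\medskip\noindent\emph{Step 3: conclusion.} Lemma \ref{L:sub}(ii) says that $-Lu\geq\tau(\cF+\varphi)-Rf_1$. Therefore
\begin{equation}\label{eq:C}
L\psi\geq\tau\Lambda\psi(\cF+\varphi)-R\Lambda\psi f_1+\frac1\psi\sum_if_i|q_i|^2.
\end{equation}
By \eqref{eq:critpt} and $\psi\geq1$, the linear term in \eqref{eq:A} satisfies $C|a_i|\leq|p_i|^2+\frac1{2\psi}|q_i|^2+C'\psi$. Adding \eqref{eq:A}, \eqref{eq:B} and \eqref{eq:C}, we obtain
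\begin{align*}
0\geq L\tilde U\geq{}&\frac1{48K}-\frac C{\lambda_1}-R\Lambda\psi f_1+(\tau\Lambda-C)\psi(\cF+\varphi)\\
&+\sum_if_i\Big(2|p_i|^2+\frac{|q_i|^2}{2\psi}-(1-\gamma_i)|a_i|^2\Big).
\end{align*}
Fix $\Lambda$ with $\tau\Lambda\geq C$. From now on $\psi\leq C$ and $|q_i|^2\leq CK$. By \eqref{eq:critpt} and $\gamma_i\geq0$,
\[
(1-\gamma_i)|a_i|^2\leq2|p_i|^2+2\max\{1-\gamma_i,0\}|q_i|^2.
\]
So the $i$-th term of the last sum is at least $-CKf_i$, and it is nonnegative unless $1-\gamma_i>\frac1{4\psi}\geq c$. For $i>1$ we have
\[
1-\gamma_i=\frac{1-\lambda_1\lambda_i}{1+\lambda_1^2}\leq\frac{1+|\lambda_i|}{\lambda_1}.
\]
Hence every index that contributes a negative term, including $i=1$, satisfies $f_i\leq C/\lambda_1^2$. We conclude that
\[
0\geq\frac1{48K}-\frac C{\lambda_1}-\frac{CK}{\lambda_1^2},
\]
and so $\lambda_1\leq CK$.
\end{proof}

\subsection{\texorpdfstring{$C^1$}{C1} and Higher Order Estimates}

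\begin{proof}[Proof of Theorem \ref{T:crit}]
Take a chart centered at a maximum point of $|\nabla u|$. The interior gradient estimate for the Euclidean Poisson equation and Propositions \ref{P:mod} and \ref{P:c2} give, for small $r$,
\[
\sqrt{K-1}\leq\frac Cr\osc_{|z|\leq r}u+Cr\sup_X|\partial\bar\partial u|\leq\frac C{r|\log r|^{1/2}}+CrK.
\]
Take $r=\nu K^{-1/2}$, with a uniform $\nu$ so small that the last term is at most $\frac12\sqrt K$. For $K\geq2$ we get $\sqrt{K-1}\leq\big(\frac12+C(\log K)^{-1/2}\big)\sqrt K$. Therefore $K\leq C$, and $|\omega^{-1}\chi|\leq C_0$ for a uniform $C_0$.

To apply Evans--Krylov theory we use an extension argument, as in \cite{Wa,TWWY,CJY}. For $0\leq\varphi\leq\pi-\delta$ define the number $H(A,\varphi)$ by $G(A-H(A,\varphi)I)=\varphi$. The function $H$ is smooth and $D_AH$ is positive definite. It is concave in $A$, because $H(A,\varphi)=\max\{s:G(A-sI)\geq\varphi\}$ and $\{G\geq\varphi\}$ is convex. Hence
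\[
\tilde H(A,\varphi)\coloneqq\min_{|A_0|\leq C_0}\big\{H(A_0,\varphi)+D_AH(A_0,\varphi)(A-A_0)\big\}
\]
is concave and uniformly elliptic on all Hermitian matrices, and it equals $H$ when $|A|\leq C_0$.

In a chart, let $A(x)$ be the matrix of $\chi$ in a smooth unitary frame. The equation $\tilde H(A(x),\varphi(x))=0$ has the form $\mathcal H(D^2u,x)=0$. Here $\mathcal H$ is concave and uniformly elliptic in the real Hessian, $|\mathcal H(0,x)|\leq C$, and $|\mathcal H(M,x)-\mathcal H(M,x')|\leq C|x-x'|(1+|M|)$. The estimates of Evans--Krylov and Caffarelli for such equations \cite[Theorems 6.6 and 8.1]{CC} give $\|u\|_{C^{2,\alpha_0}}\leq C$ for a uniform $\alpha_0>0$.

Differentiating \eqref{eq:main} once, we see that each first derivative of $u$ solves a uniformly elliptic linear equation whose coefficients and right side are bounded in $C^{\alpha_0}$. The Schauder estimates bound $u$ in $C^{3,\alpha_0}$. Applying them again bounds $u$ in $C^{3,\alpha}$ for each $\alpha<1$.
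\end{proof}

\section{Existence Theorems for the dHYM Equation}\label{S:4}

The continuity paths in \cite{CJY,Lin} add an unknown constant to the phase, and one must then keep the phase from falling below $\theta_c$. We add an unknown multiple of $\omega$ to the form instead, and study
\begin{equation}\label{eq:shift}
\Theta_\omega(\uchi+c\,\omega+\ddb u)=h
\end{equation}
for the pair $(u,c)$. This is possible because Theorem \ref{T:crit} does not require closed forms. In this section $c$ denotes this unknown real number.

\begin{lemma}\label{L:cont}
Let $0<\alpha<1$.
\begin{itemize}
\item[(i)] If $\chi,\chi'\in[\chi_0]$, then $\Theta_\omega(\chi)-\Theta_\omega(\chi')$ vanishes somewhere.
\item[(ii)] Equation \eqref{eq:shift} has at most one solution $(u,c)\in C^2(X)/\RR\times\RR$.
\item[(iii)] Suppose that $(u,c)\in C^{2,\alpha}(X)/\RR\times\RR$ solves \eqref{eq:shift} with data $(\uchi,h)$ of class $C^\alpha$. Then all data that are close in $C^\alpha$ admit a solution, which depends continuously on the data and is smooth if the data are smooth.
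\item[(iv)] Let $\uchi$ and $h$ be as in Theorem \ref{T:crit}. Every smooth solution of \eqref{eq:shift} with $c\geq0$ and $\sup_Xu=0$ satisfies $c+\|u\|_{C^{3,\alpha}}\leq C(X,\omega,\delta,N,\alpha)$.
\end{itemize}
\end{lemma}

\begin{proof}
If $\chi-\chi'=\ddb v$, then $\chi\leq\chi'$ at a maximum of $v$ and $\chi\geq\chi'$ at a minimum. This proves (i). It also shows that two solutions of \eqref{eq:shift} have the same $c$. Their difference then solves a linear elliptic equation with no zeroth order term, and the strong maximum principle gives (ii).

The linearization of \eqref{eq:shift} is the map $(v,b)\mapsto Lv+b\cF$ from $C^{2,\alpha}/\RR\times\RR$ to $C^\alpha$, where $L$ is the linearization of $\Theta_\omega$ in $u$. It has index zero because $L\colon C^{2,\alpha}\to C^\alpha$ does. It is injective by the argument just given, since $\cF>0$. The implicit function theorem and elliptic regularity give (iii).

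For (iv), at a minimum of $u$ we have $n\arctan(c-N)\leq h\leq n\frac\pi2-\delta$, which bounds $c$. As $c\geq0$, the form $\uchi+c\,\omega$ is a $C$-subsolution with margin $\delta$, and Theorem \ref{T:crit} applies to it.
\end{proof}

\begin{prop}\label{P:shift}
Let $h\geq\theta_c$ be smooth and let $\uchi$ be a $C$-subsolution for $h$. If some $\overline\chi\in[\uchi]$ satisfies $\Theta_\omega(\overline\chi)\leq h$, then \eqref{eq:shift} has a smooth solution with $c\geq0$.
\end{prop}

\begin{proof}
Let $b\geq0$ be the smooth function defined by $\Theta_\omega(\overline\chi+b\,\omega)=h$. For $s\in[0,1]$ consider
\[
\Theta_\omega\big(\overline\chi+((1-s)b+c_s)\,\omega+\ddb u_s\big)=h.
\]
The pair $(0,0)$ is a solution at $s=0$, and the set of $s$ for which there is a solution is open by Lemma \ref{L:cont}(iii). At a maximum of $u_s$ we must have $(1-s)b+c_s\geq b$, and at a minimum the reverse inequality. So $0\leq c_s\leq\max_Xb$. The forms $\uchi+((1-s)b+c_s)\omega$ are therefore $C$-subsolutions with a fixed margin, and they are bounded in $C^2$. By Theorem \ref{T:crit} the set of such $s$ is closed. The solution at $s=1$ is the one we want.
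\end{proof}

\begin{proof}[Proof of Theorem \ref{T:est}]
By the Schauder argument at the end of Section \ref{S:3}, it suffices to find $\epsilon_1$ for which $u$ is uniformly bounded in $C^{2,1/2}$. If there is none, there are $\uchi_k,h_k,u_k$ as in the theorem, with $h_k\geq\theta_c-\frac1k$ and $\|u_k\|_{C^{2,1/2}}\to\infty$.

For large $k$, the form $\uchi_k$ is a $C$-subsolution for $h_k+\frac1k\geq\theta_c$ with margin $\frac\delta2$. Proposition \ref{P:shift}, with $\overline\chi=\uchi_k+\ddb u_k$, gives $v_k$ and $c_k\geq0$ such that
\[
\Theta_\omega(\uchi_k+c_k\omega+\ddb v_k)=h_k+\tfrac1k,\qquad\sup_Xv_k=0.
\]
By Lemma \ref{L:cont}(iv), $(v_k,c_k)$ is bounded in $C^3\times\RR$. Along a subsequence, $(v_k,c_k)$ converges in $C^{2,1/2}\times\RR$ and $(\uchi_k,h_k)$ converges in $C^{1/2}$. The limits satisfy \eqref{eq:shift}. By Lemma \ref{L:cont}(iii) at this limit, for large $k$ equation \eqref{eq:shift} with data $(\uchi_k,h_k)$ has a solution $(v_k',c_k')$ that stays bounded in $C^{2,1/2}/\RR\times\RR$. But $(u_k,0)$ solves the same equation. By Lemma \ref{L:cont}(ii), $u_k-v_k'$ is constant, a contradiction.
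\end{proof}

\begin{proof}[Proof of Theorem \ref{T:exist}]
Uniqueness follows from Lemma \ref{L:cont}(ii). A solution is a $C$-subsolution and shows that $\sigma(h)\leq0$. Comparing it with the other forms in $[\chi_0]$ by Lemma \ref{L:cont}(i) gives $\sigma(h)\geq0$.

Conversely, let $\uchi\in[\chi_0]$ be a $C$-subsolution with margin $\delta$, and let $\sigma(h)=0$. For each $\eta\in(0,\frac\delta2)$ there is $\overline\chi\in[\chi_0]$ with $\Theta_\omega(\overline\chi)\leq h+\eta$. Apply Proposition \ref{P:shift} to $h+\eta$, and let $\eta\to0$ using Lemma \ref{L:cont}(iv). We obtain $\chi\in[\chi_0]$ and $c\geq0$ with $\Theta_\omega(\chi+c\,\omega)=h$. If $c>0$, then $\Theta_\omega(\chi)<h$ everywhere, so $\sigma(h)<0$. Hence $c=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:const}]
The assumptions on $\omega$ imply $\partial\omega\wedge\bar\partial\omega=0$. So for $\chi\in[\chi_0]$ and $c\in\RR$, the form $\Omega=\omega+\I(\chi+c\,\omega)$ satisfies $\partial\bar\partial(\Omega^{n-1})=0$. By Stokes' theorem, $\int_X\Omega^n$ does not depend on $\chi\in[\chi_0]$; compare \cite[Lemma 4.1]{Lin}. Thus
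\begin{equation}\label{eq:Z}
Z(c)\coloneqq\Im\Big(e^{-\I\theta}\int_X\Omega^n\Big)=\int_X\Big|\frac{\Omega^n}{\omega^n}\Big|\sin\big(\Theta_\omega(\chi+c\,\omega)-\theta\big)\,\omega^n
\end{equation}
depends only on $c$. The necessity of the two conditions follows, and uniqueness is Lemma \ref{L:cont}(ii).

Suppose now that $Z(0)=0$ and that $\uchi\in[\chi_0]$ is a $C$-subsolution for $\theta$. For $c\geq0$ and each $j$,
\[
\theta-\frac\pi2<\sum_{i\neq j}\arctan(\mu_i+c)<(n-1)\frac\pi2\leq\theta+\frac\pi2.
\]
Computing $Z$ with $\chi=\uchi$, we get
\begin{equation}\label{eq:Zp}
Z'(c)=\sum_j\int_X\Re\Big(e^{-\I\theta}\prod_{i\neq j}\big(1+\I(\mu_i+c)\big)\Big)\omega^n>0\qquad\text{for }c\geq0.
\end{equation}

As in \cite{CJY}, we start from a phase lying above both $\theta$ and $\Theta_\omega(\uchi)$. Choose a smooth $h_0$ with
\[
\max\{\theta,\Theta_\omega(\uchi)\}<h_0<\frac\pi2+\sum_{i\geq2}\arctan\mu_i,
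\]
and put $h_s=(1-s)h_0+s\theta\geq\theta_c$. Then $\uchi$ is a $C$-subsolution for all $h_s$, $s\in[0,1]$, with a common margin. Let $J$ be the set of $s\in[0,1]$ for which \eqref{eq:shift}, with $h=h_s$, has a smooth solution with $c=c_s\geq0$. Proposition \ref{P:shift} gives $0\in J$, and $J$ is closed by Lemma \ref{L:cont}(iv).

If $s\in J$ and $s<1$, then $0<h_s-\theta<\pi$. So $Z(c_s)>0$ by \eqref{eq:Z}, and therefore $c_s>0$. By Lemma \ref{L:cont}(iii), $J$ contains a neighborhood of $s$ in $[0,1]$. It follows that $J=[0,1]$. At $s=1$, \eqref{eq:Z} gives $Z(c_1)=0$, and \eqref{eq:Zp} forces $c_1=0$.
\end{proof}

\section{Singular Solutions at Subcritical Phase}\label{S:5}

We now prove Theorem \ref{T:ex}. Put $\vartheta=\theta/(n-2)\in(-\frac\pi2,\frac\pi2)$, and choose real numbers $m_1>m_2$ with
\[
\arctan m_1+\arctan m_2=\frac\pi2-\vartheta.
\]
The right side lies in $(0,\pi)$, so this is possible, and $m_1+m_2>0$. Write
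\[
\zeta_j=p_j+\I q_j\coloneqq\frac1{1+\I m_j},\qquad j=1,2.
\]
Then $p_j>0$ and $\arg\zeta_1+\arg\zeta_2=\vartheta-\frac\pi2$. For $z=x+\I y$ with $|x|<\min\{p_1,p_2\}$, define
\[
\beta(x,y)\coloneqq\arg(\zeta_1+z)+\arg(\zeta_2-z)-\arg\zeta_1-\arg\zeta_2,
\]
with all arguments in $(-\frac\pi2,\frac\pi2)$. Near the origin, $\beta=\Im\big(\log(1+z/\zeta_1)+\log(1-z/\zeta_2)\big)$. Expanding the logarithms gives
\begin{equation}\label{eq:beta}
\beta(0)=\beta_y(0)=0,\qquad\beta_x(0)=m_1-m_2>0,\qquad\beta_{yy}(0)=2(m_1+m_2)>0.
\end{equation}

\subsection{The Manifold}

Let $\omega_1,\omega_2$ be the pullbacks to $\mathbb P^1\times\mathbb P^1$ of the Fubini--Study forms $\ddb\log(1+|z_j|^2)$. Give $\mathcal L=\mathcal O(-1,1)$ its standard Hermitian metric and let $\rho$ be the logarithm of the squared norm. Then $\ddb\rho=\omega_1-\omega_2$ away from the zero section. Let $(T,\omega_T)$ be a flat complex torus of dimension $n-3$, which is a point if $n=3$, and let
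\[
X\coloneqq\mathbb P(\mathcal O\oplus\mathcal L)\times T.
\]
For a number $0<a<\min\{p_1,p_2\}$ to be chosen below, set
\[
x\coloneqq a\tanh\frac\rho2,\qquad\omega_3\coloneqq\frac{dx}{d\rho}\,\I\partial\rho\wedge\bar\partial\rho=\frac{2ae^\rho}{(1+e^\rho)^2}\,\I\partial\rho\wedge\bar\partial\rho.
\]
Both extend smoothly to $X$. The form $\omega_3$ is semipositive of rank one, and it is positive on the fibres of the $\mathbb P^1$-bundle. For $w\in C^\infty([-a,a])$ define
\begin{align*}
\omega&\coloneqq(p_1+x)\omega_1+(p_2-x)\omega_2+\omega_3+\omega_T,\\
\chi_w&\coloneqq(q_1+w(x))\omega_1+(q_2-w(x))\omega_2+w'(x)\omega_3+(\tan\vartheta)\,\omega_T.
\end{align*}
If $v$ is a function of $\rho$ with $dv/d\rho=w(x)$, then on $\{|x|<a\}$
\begin{equation}\label{eq:calabi}
\ddb v=w(x)(\omega_1-\omega_2)+w'(x)\omega_3.
\end{equation}
Hence $\omega$ is K\"ahler and $\chi_w$ is closed. If $w-\tilde w$ has compact support in $(-a,a)$, then \eqref{eq:calabi} gives a potential for $\chi_w-\chi_{\tilde w}$ that is constant near each of the sets $\{x=\pm a\}$, so $[\chi_w]=[\chi_{\tilde w}]$.

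The eigenvalues of $\omega^{-1}\chi_w$ are $\frac{q_1+w}{p_1+x}$, $\frac{q_2-w}{p_2-x}$, $w'$, and $\tan\vartheta$ repeated $n-3$ times. Therefore
\begin{equation}\label{eq:phase}
\Theta_\omega(\chi_w)=\theta+\beta(x,w(x))-\arccot w'(x).
\end{equation}

\subsection{The Profiles}

For small $s\geq0$, let $g_s$ solve
\[
g_s'(y)=\tan\big(s+\beta(g_s(y),y)\big),\qquad g_s(0)=0.
\]
It is real analytic in $(s,y)$ near $(0,0)$. By \eqref{eq:beta},
\[
g_0'(0)=g_0''(0)=0,\qquad g_0'''(0)=\beta_{yy}(0)>0,\qquad g_s'(0)=\tan s.
\]
Fix an open square $S$ centered at the origin on which $|\beta|<\frac\pi4$ and $\beta_x\geq k\coloneqq\frac12(m_1-m_2)$. Choose $y_0>0$ so small that, for $|y|\leq y_0$ and small $s\geq0$,
\[
(g_s(y),y)\in S,\qquad\partial_sg_s'(y)\geq\tfrac12,\qquad g_0'(y)>0\ \text{ if }y\neq0.
\]
Then $g_s'\geq g_0'+\frac s2$, so every $g_s$ is strictly increasing on $[-y_0,y_0]$. Now choose $a$ so that $[-a,a]\subset g_0((-y_0,y_0))$.

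For small $s\geq0$ the inverse function $w_s\coloneqq g_s^{-1}$ is defined on $[-a,a]$. It is smooth except at $(s,x)=(0,0)$, and away from that point
\begin{equation}\label{eq:ode}
\arccot w_s'(x)=s+\beta(x,w_s(x)).
\end{equation}
As $s\to0$ we have $w_s\to w_0$ uniformly, and smoothly on compact subsets of $[-a,a]\setminus\{0\}$. Since $g_0$ vanishes to order exactly three, near $0$ the function $w_0$ is an analytic function of $x^{1/3}$ with nonzero linear term.

Fix $\xi\in C_c^\infty((-a,a))$ with $\xi=1$ on $[-\frac a2,\frac a2]$. For small $s>0$ define the smooth profiles
\[
\tilde w_s\coloneqq\xi w_s+(1-\xi)w_0,\qquad\underline w_s(x)\coloneqq\xi(x)\,w_s\Big(x-\frac sk\Big)+(1-\xi(x))\,w_0(x).
\]
They all agree with $w_0$ near $\pm a$, so the associated forms lie in a single class.

\begin{lemma}\label{L:two}
For small $s>0$, the form $\chi_{\underline w_s}$ satisfies \eqref{eq:two}.
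\end{lemma}

\begin{proof}
Let $|x|\leq\frac a2$ and $y=\underline w_s(x)=w_s(x-\frac sk)$. For small $s$, both $(x,y)$ and $(x-\frac sk,y)$ lie in $S$. By \eqref{eq:phase} and \eqref{eq:ode} the phase is $\theta+O(s)$, and
\[
\beta(x,y)\geq\beta\Big(x-\frac sk,y\Big)+s=\arccot w_s'\Big(x-\frac sk\Big)>0.
\]
On $\{|x|\geq\frac a2\}$ the profiles $\underline w_s$ converge smoothly to $w_0$. There $w_0$ has phase $\theta$, and $\beta(x,w_0)=\arccot w_0'>0$. Thus $\Theta_\omega(\chi_{\underline w_s})\to\theta$ uniformly on $X$, and $0<\beta(x,\underline w_s(x))<\pi$ on $[-a,a]$ for small $s$.

If the eigenvalue omitted in \eqref{eq:two} is $\underline w_s'$, the remaining sum is $\theta-\frac\pi2+\beta(x,\underline w_s)$, so \eqref{eq:two} holds. Every other eigenvalue $\mu_j$ is bounded independently of $s$. For these, $|\Theta_\omega(\chi_{\underline w_s})-\arctan\mu_j-\theta|<\frac\pi2$ once $s$ is small.
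\end{proof}

\begin{proof}[Proof of Theorem \ref{T:ex}]
Fix one profile $\underline w$ given by Lemma \ref{L:two}, and let $\uchi=\chi_{\underline w}$. Put $\tilde w_0=w_0$, and for small $s\geq0$ define
\[
u_s\coloneqq\int_{-\infty}^\rho(\tilde w_s-\underline w)\Big(a\tanh\frac r2\Big)dr.
\]
The integrand has compact support, so $u_s$ is a function on $X$. For $s>0$ it is smooth, and $\uchi+\ddb u_s=\chi_{\tilde w_s}$ by \eqref{eq:calabi}.

The phase $h_s=\Theta_\omega(\chi_{\tilde w_s})$ equals $\theta-s$ on $\{|x|\leq\frac a2\}$, and it converges smoothly to $\theta$ on $\{|x|\geq\frac a4\}$. Along $\{x=0\}$ one eigenvalue equals $w_s'(0)=\cot s$, which tends to infinity. This proves (i). Also,
\[
e^{-\I\theta}\int_X(\omega+\I\uchi)^n=\int_X\Big|\frac{(\omega+\I\chi_{\tilde w_s})^n}{\omega^n}\Big|\,e^{\I(h_s-\theta)}\omega^n.
\]
For small $s$, the right side is nonzero and its argument has modulus at most $\sup_X|h_s-\theta|$. Letting $s\to0$ shows that the left side is a positive real number.

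Since $u_s\to u_0$ and $h_s\to\theta$ uniformly, $u_0$ is a viscosity solution with phase $\theta$, by the stability of viscosity solutions under uniform limits \cite[Section 6]{CIL}. It is smooth away from the real hypersurface $\{x=0\}$, and $du_0/d\rho=w_0(x)-\underline w(x)$. The behavior of $w_0$ at $0$ now gives (ii).

For (iii), suppose that $\chi=\uchi+\ddb v$ is smooth and has constant phase, with $\sup_Xv=0$. By Lemma \ref{L:cont}(i), this constant is a value of every $h_s$, so it equals $\theta$. The group $SU(2)\times SU(2)\times U(1)\times T$ acts holomorphically on $X$, preserves $\omega$ and $\uchi$, and is transitive on each level set of $x$. By Lemma \ref{L:cont}(ii) it preserves $v$. So $v$ is a function of $\rho$, and on $\{|x|<a\}$ we have $\chi=\chi_w$ with $w=\underline w+dv/d\rho$.

The function $dv/d\rho$ is the derivative of $v$ along a smooth vector field that generates the real scaling of the fibres. This field vanishes on $\{x=-a\}$. Hence $w$ extends continuously to $-a$, with $w(-a)=w_0(-a)$. By \eqref{eq:phase} and \eqref{eq:ode}, both $w$ and $w_0$ solve
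\[
w'=\cot\beta(x,w)\qquad\text{on }(-a,0).
\]
The right side is smooth near the graph of $w_0$ over $[-a,0)$. By uniqueness for ordinary differential equations, $w=w_0$ on $[-a,0)$. But $w_0'(x)\to\infty$ as $x\uparrow0$, whereas $w$ is smooth at $0$. This contradiction proves (iii).
\end{proof}

\begin{thebibliography}{99}

\bibitem{BMS} A. Bhattacharya, C. Mooney and R. Shankar, \emph{Gradient estimates for the Lagrangian mean curvature equation with critical and supercritical phase}, arXiv:2205.13096.

\bibitem{Bl} Z. B\l ocki, \emph{On uniform estimate in Calabi--Yau theorem}, Sci. China Ser. A \textbf{48} (2005).

\bibitem{CC} L. Caffarelli and X. Cabr\'e, \emph{Fully Nonlinear Elliptic Equations}, Amer. Math. Soc. Colloq. Publ. 43, 1995.

\bibitem{Ch} G. Chen, \emph{The J-equation and the supercritical deformed Hermitian--Yang--Mills equation}, Invent. Math. \textbf{225} (2021).

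\bibitem{CLT} J. Chu, M.-C. Lee and R. Takahashi, \emph{A Nakai--Moishezon type criterion for supercritical deformed Hermitian--Yang--Mills equation}, J. Differential Geom. \textbf{126} (2024).

\bibitem{CL} J. Chu and Y. Liu, \emph{Alternative proof of the gradient estimate for complex Hessian equations}, arXiv:2609.33091.

\bibitem{CJY} T. Collins, A. Jacob and S.-T. Yau, \emph{$(1,1)$ forms with specified Lagrangian phase: a priori estimates and algebraic obstructions}, Camb. J. Math. \textbf{8} (2020).

\bibitem{CIL} M. Crandall, H. Ishii and P.-L. Lions, \emph{User's guide to viscosity solutions of second order partial differential equations}, Bull. Amer. Math. Soc. \textbf{27} (1992).

\bibitem{DK} S. Dinew and S. Ko\l odziej, \emph{Liouville and Calabi--Yau type theorems for complex Hessian equations}, Amer. J. Math. \textbf{139} (2017).

\bibitem{FLZZ} J. Fu, X. Li, D. Zhang and Z. Zhang, \emph{Nakai--Moishezon type criteria for Hessian type equations on compact K\"ahler manifolds}, arXiv:2609.40238.

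\bibitem{FYZ} J. Fu, S.-T. Yau and D. Zhang, \emph{The critical LYZ equation in K\"ahler geometry}, arXiv:2511.21492.

\bibitem{GT} D. Gilbarg and N. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Springer, 2001.

\bibitem{Gu} B. Guan, \emph{Second-order estimates and regularity for fully nonlinear elliptic equations on Riemannian manifolds}, Duke Math. J. \textbf{163} (2014).

\bibitem{GS1} B. Guo and J. Song, \emph{Sup-slopes and sub-solutions for fully nonlinear elliptic equations}, arXiv:2405.03074.

\bibitem{GS2} B. Guo and J. Song, \emph{Stability and gradient estimates for fully nonlinear elliptic equations on Hermitian manifolds}, arXiv:2609.39726.

\bibitem{HMW} Z. Hou, X.-N. Ma and D. Wu, \emph{A second order estimate for complex Hessian equations on a compact K\"ahler manifold}, Math. Res. Lett. \textbf{17} (2010).

\bibitem{HZ} L. Huang and J. Zhang, \emph{Fully nonlinear elliptic equations with gradient terms on compact almost Hermitian manifolds}, Math. Z. \textbf{303} (2023).

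\bibitem{HZZ} L. Huang, J. Zhang and X. Zhang, \emph{The deformed Hermitian--Yang--Mills equation on almost Hermitian manifolds}, arXiv:2011.14091.

\bibitem{Ja} A. Jacob, \emph{The deformed Hermitian--Yang--Mills equation and level sets of harmonic polynomials}, arXiv:2204.01875.

\bibitem{JS} A. Jacob and N. Sheu, \emph{The deformed Hermitian--Yang--Mills equation on the blowup of $\mathbb P^n$}, arXiv:2009.00651.

\bibitem{JY} A. Jacob and S.-T. Yau, \emph{A special Lagrangian type equation for holomorphic line bundles}, Math. Ann. \textbf{369} (2017).

\bibitem{LYZ} N. C. Leung, S.-T. Yau and E. Zaslow, \emph{From special Lagrangian to Hermitian--Yang--Mills via Fourier--Mukai transform}, Adv. Theor. Math. Phys. \textbf{4} (2000).

\bibitem{Lin} C.-M. Lin, \emph{Deformed Hermitian--Yang--Mills equation on compact Hermitian manifolds}, arXiv:2012.00487.

\bibitem{Lin2} C.-M. Lin, \emph{On the solvability of general inverse $\sigma_k$ equations}, preprint, 2023.

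\bibitem{Lu} S. Lu, \emph{On the Dirichlet problem for Lagrangian phase equation with critical and supercritical phase}, arXiv:2204.05420.

\bibitem{MMMS} M. Mari\~no, R. Minasian, G. Moore and A. Strominger, \emph{Nonlinear instantons from supersymmetric $p$-branes}, J. High Energy Phys. (2000), no. 1.

\bibitem{MS} C. Mooney and O. Savin, \emph{Non-$C^1$ solutions to the special Lagrangian equation}, Duke Math. J. \textbf{173} (2024).

\bibitem{NV} N. Nadirashvili and S. Vl\u adu\c t, \emph{Singular solution to special Lagrangian equations}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{27} (2010).

\bibitem{Sun} W. Sun, \emph{The boundary case for the supercritical deformed Hermitian--Yang--Mills equation}, arXiv:2312.06120.

\bibitem{Sz} G. Sz\'ekelyhidi, \emph{Fully non-linear elliptic equations on compact Hermitian manifolds}, J. Differential Geom. \textbf{109} (2018).

\bibitem{Ta} R. Takahashi, \emph{Tan-concavity property for Lagrangian phase operators and applications to the tangent Lagrangian phase flow}, Internat. J. Math. \textbf{31} (2020).

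\bibitem{TWWY} V. Tosatti, Y. Wang, B. Weinkove and X. Yang, \emph{$C^{2,\alpha}$ estimates for nonlinear elliptic equations in complex and almost complex geometry}, Calc. Var. Partial Differential Equations \textbf{54} (2015).

\bibitem{WY1} D. Wang and Y. Yuan, \emph{Singular solutions to special Lagrangian equations with subcritical phases and minimal surface systems}, Amer. J. Math. \textbf{135} (2013).

\bibitem{WY2} D. Wang and Y. Yuan, \emph{Hessian estimates for special Lagrangian equations with critical and supercritical phases in general dimensions}, Amer. J. Math. \textbf{136} (2014).

\bibitem{Wa} Y. Wang, \emph{On the $C^{2,\alpha}$ regularity of the complex Monge--Amp\`ere equations}, Math. Res. Lett. \textbf{19} (2012).

\bibitem{Yu} Y. Yuan, \emph{Global solutions to special Lagrangian equations}, Proc. Amer. Math. Soc. \textbf{134} (2006).

\end{thebibliography}

\end{document}
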